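\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\opn}{\operatorname}
\newcommand{\mrm}[1]{\mathrm{#1}}
\renewcommand{\k}{\Bbbk}
\newcommand{\Hom}{\opn{Hom}}
\newcommand{\RHom}{\mrm{R}\!\opn{Hom}}
\newcommand{\Ext}{\opn{Ext}}
\newcommand{\id}{\opn{id}}
\newcommand{\fd}{\opn{fd}}
\newcommand{\Kdim}{\opn{Kdim}}
\newcommand{\op}{\mrm{op}}
\newcommand{\en}{\mrm{e}}
\newcommand{\Lot}{\otimes^{\mrm{L}}}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title{Tensor product of noncommutative dualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B$ be noncommutative noetherian algebras over a field, with dualizing complexes $R_A,R_B$, and assume that $A\otimes B$ is noetherian. With no further hypothesis on $A$, we prove that $R_A\otimes R_B$ is a dualizing complex in two cases: when $B$ has a rigid dualizing complex and is pseudo-coherent as a bimodule, and when $B$ is a PI algebra and $A\otimes B$ has finite Krull dimension. For arbitrary algebras of finite Krull dimension we bound the obstruction from both sides in terms of division algebras. Finally, we construct a division algebra and a field whose tensor product is noetherian and has no dualizing complex.
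\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

We fix a field $\k$ and write $\otimes$ for $\otimes_{\k}$. Algebras are associative unital $\k$-algebras, modules are left modules, and a noetherian algebra is noetherian on both sides. We put $A^{\en}=A\otimes A^{\op}$, and denote the derived category of $A$-modules by $\mrm{D}(\opn{Mod}A)$. For a bounded complex $X$, the injective dimension $\id_AX$ is the supremum of the $i$ such that $\Ext^i_A(M,X)\ne0$ for some module $M$. The flat dimension $\fd_AX$ is defined in the same way using $\opn{Tor}_i$. In both cases finitely generated test modules suffice. By $\Kdim$ we mean the Gabriel--Rentschler Krull dimension of a left module.

Dualizing complexes over noncommutative algebras were introduced by Yekutieli \cite{Ye}, and rigid ones by Van den Bergh \cite{VdB}. A basic question about them is whether they are closed under tensor product: if $A$, $B$ and $A\otimes B$ are noetherian, and $R_A,R_B$ are dualizing complexes, is $R_A\otimes R_B$ dualizing? Special cases ask whether a noetherian tensor product of Gorenstein algebras is Gorenstein, and whether duality survives an extension of the base field. The question also underlies the notion of rigidity, whose definition involves the complex $R\otimes R$ over the enveloping algebra.

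Yekutieli and Zhang \cite[Section 8]{YZ1} gave a positive answer under filtration hypotheses which force both algebras to be finitely generated. Shaul \cite{Sh} removed finite generation for commutative algebras, where it is enough that $A\otimes B$ has finite Krull dimension. His proof presents both rings as quotients of Gorenstein rings by means of Kawasaki's theorem \cite{Ka}, and is thus tied to commutative algebra. In this paper we study the noncommutative question without filtrations. In our two main results one of the factors is an arbitrary noetherian algebra with a dualizing complex.

In Section 1 we assume that $B$ has a rigid dualizing complex, and that $B$ has a resolution by finitely generated free $B^{\en}$-modules. The second condition holds, for instance, if $B^{\en}$ is noetherian or if $B$ is connected graded. Theorem \ref{thm:rigid} says that $R_A\otimes R_B$ is then dualizing. The reason is that every injective $A\otimes B$-module can be built in finitely many steps from tensor products of injective $A$-modules with the rigid complex. It follows that, under the same finiteness condition, the tensor product of two rigid dualizing complexes is a rigid dualizing complex (Corollary \ref{cor:rigid}).

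In Section 2 we let $B$ be any noetherian PI algebra, with no finiteness condition over $\k$. Theorem \ref{thm:pi} says that $R_A\otimes R_B$ is dualizing whenever $A\otimes B$ is noetherian of finite Krull dimension. This contains the commutative theorem of \cite{Sh}, and its proof does not use \cite{Ka}. The main case is that of a field $B$.

In Section 3 both factors are arbitrary algebras of finite Krull dimension. Theorem \ref{thm:division} gives a necessary condition and a sufficient condition, both stated in terms of the division algebras which replace the residue fields of $A$ and $B$.

In Section 4 we show that the answer to the question as posed is negative. Theorem \ref{thm:example} provides a division algebra $D$ and a field $K$ such that $D\otimes K$ is noetherian, has infinite injective dimension over itself, and has no dualizing complex at all. So the hypothesis on $B$ in Section 1 and the hypothesis on Krull dimension in Section 2 cannot be omitted. One case remains undecided, namely that in which $A\otimes B$ has finite Krull dimension and neither factor is as in Section 1 or Section 2; see Remark \ref{rem:open}.

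\section{Tensor product with a rigid dualizing complex}

Recall from \cite[Section 1]{YZ1} that a dualizing complex over a noetherian algebra $A$ is a bounded complex $R$ of $A^{\en}$-modules such that
\begin{enumerate}
\item[(i)] the cohomology of $R$ is finitely generated over $A$ and over $A^{\op}$;
\item[(ii)] $R$ has finite injective dimension over $A$ and over $A^{\op}$;
\item[(iii)] the canonical maps $A\to\RHom_A(R,R)$ and $A\to\RHom_{A^{\op}}(R,R)$ are isomorphisms in $\mrm{D}(\opn{Mod}A^{\en})$.
\end{enumerate}
The functors $\RHom_A(-,R)$ and $\RHom_{A^{\op}}(-,R)$ are then inverse dualities on bounded complexes with finitely generated cohomology. The algebra $A$ is Gorenstein if it is a dualizing complex over itself.

A complex is called pseudo-coherent if it is quasi-isomorphic to a bounded above complex of finitely generated free modules. We shall use the following form of \cite[Lemma 8.4]{YZ1}.

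\begin{lem}\label{lem:kunneth}
Let $M,N$ be pseudo-coherent complexes, and let $X,Y$ be bounded complexes, over algebras $A,B$ respectively. There is a natural isomorphism
\[
\RHom_A(M,X)\otimes\RHom_B(N,Y)\cong\RHom_{A\otimes B}(M\otimes N,X\otimes Y).
\]
It respects any commuting actions of further algebras on the four complexes.
\end{lem}
\begin{proof}
Take a K-projective resolution of $M$ over the tensor product of all the algebras acting on it, and do the same for $N$. As $\k$ is a field, these resolutions are also K-projective over $A$ and $B$. This defines a morphism from left to right which respects all the actions. To see that it is an isomorphism, forget the extra actions and use bounded above resolutions by finitely generated free modules. In each degree the two sides are then the same finite direct sum.
\end{proof}

\begin{lem}\label{lem:flat}
Let $C$ be a noetherian algebra, and let $S$ be a bounded complex of $C^{\en}$-modules. Then $\id_{C^{\op}}S=\sup_E\fd_C\Hom_C(S,E)$, where $E$ runs over the injective $C$-modules.
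\end{lem}
\begin{proof}
For a pseudo-coherent complex $M$ of right modules, a resolution by finitely generated free modules gives
\begin{equation}\label{eq:eval}
M\Lot_C\Hom_C(S,E)\cong\Hom_C(\RHom_{C^{\op}}(M,S),E).
\end{equation}
If $M$ is a finitely generated module, the $i$-th homology of the right hand side is $\Hom_C(\Ext^i_{C^{\op}}(M,S),E)$. This vanishes for all $E$ exactly when $\Ext^i_{C^{\op}}(M,S)=0$.
\end{proof}

The next lemma shows that our question is about injective dimension, and that it does not depend on the choice of dualizing complexes. Commutative versions appear in \cite[Section 1]{Sh}.

\begin{lem}\label{lem:all}
Let $A$, $B$ and $C=A\otimes B$ be noetherian, and let $R_A,R_B$ be dualizing complexes. Assume that $S=R_A\otimes R_B$ has finite injective dimension over $C$ and over $C^{\op}$.
\begin{enumerate}
\item There is an integer $n$ such that $\id_C(I\otimes J)\le n$ for all injective modules $I$ over $A$ and $J$ over $B$. The same holds for right modules.
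\item The tensor product of any dualizing complex over $A$ with any dualizing complex over $B$ is a dualizing complex over $C$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $a$ such that $R_A$ and $R_B$ are concentrated in degrees $\ge-a$. By Lemma \ref{lem:flat}, the complexes $\Hom_A(R_A,I)$ and $\Hom_B(R_B,J)$ are quasi-isomorphic to bounded complexes $F$ and $G$ of flat modules, concentrated in degrees $\le a$. By \eqref{eq:eval} and (iii), the evaluation maps $R_A\Lot_AF\to I$ and $R_B\Lot_BG\to J$ are isomorphisms. Hence, for a finitely generated $C$-module $M$,
\[
\RHom_C(M,I\otimes J)\cong\RHom_C\bigl(M,S\Lot_C(F\otimes G)\bigr)\cong\RHom_C(M,S)\Lot_C(F\otimes G).
\]
This proves (1) with $n=\id_CS+2a$, and right modules are treated in the same way. In (2), condition (i) is clear, (ii) follows from (1), and (iii) follows from Lemma \ref{lem:kunneth}.
\end{proof}

A dualizing complex $R$ over $B$ is rigid \cite{VdB} if there is an isomorphism
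\[
R\cong\RHom_{B^{\en}}(B,R\otimes R)
\]
in $\mrm{D}(\opn{Mod}B^{\en})$. Here $\RHom$ is formed using the left action on the first factor and the right action on the second, and the two remaining actions give the bimodule structure. Exchanging the factors shows that $R$ is then also rigid over $B^{\op}$.

In the next two lemmas, $B$ is a noetherian algebra which is pseudo-coherent over $B^{\en}$, and $R$ is a rigid dualizing complex over it. Fix a resolution $\cdots\to P_1\to P_0\to B$ by finitely generated free $B^{\en}$-modules. For a bounded complex $N$ of $B$-modules, put
\[
\Phi(N)=\Hom_{B^{\en}}(P,N\otimes R),
\]
where $B^{\en}$ acts through $N$ and through the right action on $R$. The left action on $R$ makes $\Phi(N)$ a complex of $B$-modules.

\begin{lem}\label{lem:unit}
For every $B$-module $N$ we have $\mrm{H}^i\Phi(N)=0$ for $i\ne0$, and there is a natural isomorphism of $B$-modules $\mrm{H}^0\Phi(N)\cong N$.
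\end{lem}
\begin{proof}
Let $L$ be a bounded complex of right $B$-modules with finitely generated cohomology. By Lemma \ref{lem:kunneth},
\[
\RHom_{B^{\op}}(L,R)\otimes R\cong\RHom_{B^{\op}}(L,R\otimes R),
\]
where $B^{\op}$ acts on the first factor of $R\otimes R$. The functors $\RHom_{B^{\en}}(B,-)$ and $\RHom_{B^{\op}}(L,-)$ commute, since both composites are $\RHom_{B^{\en}\otimes B^{\op}}(B\otimes L,-)$. By rigidity we obtain
\[
\Phi(\RHom_{B^{\op}}(L,R))\cong\RHom_{B^{\op}}(L,\Phi(R))\cong\RHom_{B^{\op}}(L,R).
\]
These isomorphisms respect a left $B$-action on $L$, if there is one.

Every finitely generated $B$-module $N$ has the form $\RHom_{B^{\op}}(L,R)$, so $\mrm{H}^i\Phi(N)=0$ for such $N$ and $i\ne0$. Since $R$ is bounded and each $P_i$ is finitely generated, $\Phi$ commutes with direct limits. The vanishing therefore holds for all $N$, and $\mrm{H}^0\Phi$ is an exact functor which commutes with direct sums. It follows that the natural map $\mrm{H}^0\Phi(B)\otimes_BN\to\mrm{H}^0\Phi(N)$ is bijective. Finally, the case $L=R$ gives $\mrm{H}^0\Phi(B)\cong B$ as bimodules.
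\end{proof}

\begin{lem}\label{lem:retract}
Let $A$ be any algebra, let $E$ be an injective $A\otimes B$-module, and let $I$ be its underlying $A$-module. Then $I$ is injective. In $\mrm{D}(\opn{Mod}A\otimes B)$, the module $E$ is a direct summand of a complex which has a finite filtration with factors of the form $(I\otimes R)[-i]$, $i\ge0$.
\end{lem}
\begin{proof}
The module $I$ is injective because $A\otimes B$ is a free right $A$-module. By functoriality, $\Phi(E)$ is a complex of $A\otimes B$-modules, and the isomorphism of Lemma \ref{lem:unit} is $A$-linear. Hence $\Phi(E)\cong E$ in $\mrm{D}(\opn{Mod}A\otimes B)$.

Choose $d\ge0$ such that $R$ is concentrated in degrees $\ge-d$, and let $P_{\le d}$ be the subcomplex $P_d\to\cdots\to P_0$ of $P$. The complex
\[
Y=\Hom_{B^{\en}}(P_{\le d},E\otimes R)
\]
has a filtration of the required kind. The kernel of the surjection $\Phi(E)\to Y$ is concentrated in degrees $\ge1$, so $E\to\mrm{H}^0(Y)$ is injective. As $E$ is an injective module, this map has a left inverse $\mrm{H}^0(Y)\to E$, and the latter is induced by a morphism $Y\to E$. Thus $E$ is a direct summand of $Y$.
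\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:rigid}
Let $A$, $B$ and $A\otimes B$ be noetherian algebras. Assume that $B$ is pseudo-coherent over $B^{\en}$ and has a rigid dualizing complex $R$. Then for all dualizing complexes $R_A$ over $A$ and $R_B$ over $B$, the complex $R_A\otimes R_B$ is a dualizing complex over $A\otimes B$. Moreover,
\[
\id_{A\otimes B}(R_A\otimes R)\le\id_AR_A,
\]
and similarly on the right.
\end{thm}
\begin{proof}
Put $C=A\otimes B$ and $S=R_A\otimes R$. Let $E$ be an injective $C$-module, with underlying $A$-module $I$. By Lemma \ref{lem:kunneth}, there is an isomorphism
\[
\RHom_C(S,I\otimes R)\cong\Hom_A(R_A,I)\otimes B
\]
in $\mrm{D}(\opn{Mod}C)$, where $C$ acts through its right action on $S$. By Lemma \ref{lem:flat}, applied to $A$, this complex has flat dimension at most $\id_{A^{\op}}R_A$. The shift $[-i]$ with $i\ge0$ does not increase flat dimension, so Lemma \ref{lem:retract} gives
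\[
\fd_C\Hom_C(S,E)\le\id_{A^{\op}}R_A.
\]
By Lemma \ref{lem:flat}, applied to $C$, we conclude that $\id_{C^{\op}}S\le\id_{A^{\op}}R_A$. Passing to the opposite algebras gives the inequality on the left. The theorem now follows from Lemma \ref{lem:all}.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $A$, $B$ and $A\otimes B$ be noetherian, and assume that $A$ and $B$ are pseudo-coherent over their enveloping algebras. If $R_A$ and $R_B$ are rigid dualizing complexes, then $R_A\otimes R_B$ is a rigid dualizing complex over $A\otimes B$. In particular, if $B^{\en}$ is noetherian and $R$ is a rigid dualizing complex over $B$, then $R\otimes R$ is a rigid dualizing complex over $B^{\en}$.
\end{cor}
\begin{proof}
The complex $S=R_A\otimes R_B$ is dualizing over $C=A\otimes B$ by Theorem \ref{thm:rigid}. By Lemma \ref{lem:kunneth}, applied to $A^{\en}$ and $B^{\en}$,
\[
\RHom_{C^{\en}}(C,S\otimes S)\cong\RHom_{A^{\en}}(A,R_A\otimes R_A)\otimes\RHom_{B^{\en}}(B,R_B\otimes R_B)\cong S.\qedhere
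\]
\end{proof}

\begin{rem}
Pseudo-coherence of $B$ does not require $B^{\en}$ to be noetherian. It holds for every noetherian connected graded algebra, because the minimal bimodule resolution has ranks $\dim_{\k}\opn{Tor}^B_i(\k,\k)$, and it passes to Ore localizations. Lemma \ref{lem:unit} is a noncommutative reduction formula of the kind proved in \cite{AILN}. The truncation in Lemma \ref{lem:retract} resembles the way finite generalized cohomological dimension is used in group cohomology; see \cite{Ik}.
\end{rem}

\section{Tensor product with a PI algebra}

We now drop all finiteness conditions on $B$ over $\k$, and assume instead that it satisfies a polynomial identity. We will repeatedly use the following observation. If $C'$ is a quotient or a central localization of a noetherian algebra $C$, or a subalgebra over which $C$ is free on both sides, then the poset of left ideals of $C'$ embeds in that of $C$, and likewise for right ideals. Hence $C'$ is noetherian, and its Krull dimension on either side is at most that of $C$.

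\subsection{Reduction to fields}

Let $B$ be a PI algebra and let $\mathfrak p$ be a prime ideal. We denote by $K(\mathfrak p)$ the fraction field of the center of $B/\mathfrak p$. By Posner's theorem \cite[13.6.5]{MR}, inverting the nonzero central elements of $B/\mathfrak p$ gives a finite dimensional central simple $K(\mathfrak p)$-algebra. So if $A\otimes B$ is noetherian, then $A\otimes K(\mathfrak p)$ is noetherian, and its Krull dimension on either side is at most that of $A\otimes B$.

Let $K$ be an extension field of $\k$, and let $Q$ be a finite dimensional simple $K$-algebra. Then $Q\cong\Hom_K(Q,K)$ as $Q$-modules. So for a bounded complex $X$ of $A$-modules and an $A\otimes Q$-module $M$, adjunction gives
\begin{equation}\label{eq:frob}
\Ext^i_{A\otimes Q}(M,X\otimes Q)\cong\Ext^i_{A\otimes K}(M,X\otimes K).
\end{equation}

\begin{prop}\label{prop:tofields}
Let $A$, $B$ and $C=A\otimes B$ be noetherian, where $B$ is a PI algebra. Let $X$ be a bounded complex of $A$-modules, and assume that $\id_{A\otimes K(\mathfrak p)}(X\otimes K(\mathfrak p))\le n$ for every prime $\mathfrak p$ of $B$. Then $\id_C(X\otimes J)\le n$ for every injective $B$-module $J$.
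\end{prop}
\begin{proof}
By noetherian induction we may assume that the statement holds for all proper quotients of $B$. Let $M$ be a finitely generated $C$-module, let $i>n$, and put $H=\Ext^i_C(M,X\otimes J)$. If $M$ is killed by a nonzero ideal $\mathfrak b\subseteq B$, then adjunction and Lemma \ref{lem:kunneth} give
\[
H\cong\Ext^i_{A\otimes B/\mathfrak b}\bigl(M,X\otimes\Hom_B(B/\mathfrak b,J)\bigr)=0.
\]
If $B$ is not prime, every finitely generated module is an extension of two such modules, and we are done.

Assume that $B$ is prime, with center $Z$, and put $K=K(0)$ and $Q=K\otimes_ZB$. The $Z$-torsion submodule of $M$ is finitely generated, so it is killed by a nonzero element of $Z$. We may thus assume that $M$ is $Z$-torsion free. For $0\ne z\in Z$ we have $\Ext^i_C(M/zM,X\otimes J)=0$, so $z$ acts injectively on $H$. Hence $H$ embeds in
\[
K\otimes_ZH\cong\Ext^i_{A\otimes Q}\bigl(K\otimes_ZM,\,X\otimes(K\otimes_ZJ)\bigr).
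\]
The $Q$-module $K\otimes_ZJ$ is a direct summand of a free module, and $\Ext^i_{A\otimes Q}(K\otimes_ZM,X\otimes-)$ commutes with direct sums. So this group vanishes by \eqref{eq:frob}.
\end{proof}

\subsection{Extension of the base field}

Let $R$ be a dualizing complex over $A$. If $P$ is a polynomial ring or a rational function field in $m$ variables over $\k$, then $P[m]$ is a rigid dualizing complex over $P$, and $P^{\en}$ and $A\otimes P$ are noetherian. By Theorem \ref{thm:rigid}, $R\otimes P$ is a dualizing complex and
\begin{equation}\label{eq:poly}
\id_{A\otimes P}(R\otimes P)\le\id_AR+m.
\end{equation}
For function fields we need a bound which does not involve $m$. The idea is that an $\Ext$ module of high degree is finite over a small number of the variables, and that the remaining variables then contribute to the Krull dimension.

\begin{lem}\label{lem:normalize}
Assume that $\k$ is infinite. Let $R$ be a dualizing complex over a noetherian algebra $A$, and put $c=\id_AR$ and $P=\k[x_0,\dots,x_n]$. Let $M$ be a finitely generated graded $A\otimes P$-module, and put $N^i=\Ext^i_{A\otimes P}(M,R\otimes P)$. After a linear change of variables, $N^i$ is finitely generated over $A^{\op}[x_0,\dots,x_r]$ whenever $0\le r\le n$ and $i>c+n-r$.
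\end{lem}
\begin{proof}
Each $N^i$ is a finitely generated graded $A^{\op}\otimes P$-module, and by \eqref{eq:poly} only finitely many of them are nonzero.

Let $W\ne0$ be a noetherian module over $A\otimes P$ or over $A^{\op}\otimes P$. If $\mathfrak q\subseteq P$ is maximal among the annihilators of nonzero elements of $W$, then $\mathfrak q$ is prime, and the elements killed by $\mathfrak q$ form a nonzero submodule which is torsion free over $P/\mathfrak q$. Hence $W$ has a finite filtration with factors of this kind, and so it has finitely many associated primes over $P$. Put $\mathfrak m=(x_0,\dots,x_n)$. A general linear form lies in none of these primes except possibly $\mathfrak m$, so its kernel on $W$ is $\mathfrak m$-power torsion.

Choosing the variables one after another, we may therefore assume that for all $j$, the kernel of $x_j$ on $W/(x_0,\dots,x_{j-1})W$ is $\mathfrak m$-power torsion, where $W$ is $M$ or any of the $N^i$. Fix $r$ and $s$ with $r<s\le n$, and put $\overline P=P/(x_0,\dots,x_r)$. After inverting $x_s$, all of these kernels vanish. Applying the long exact sequences for multiplication by $x_0,\dots,x_r$ in turn, we obtain
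\[
(N^i\otimes_P\overline P)[x_s^{-1}]\cong\Ext^i_{A\otimes\overline P}(M\otimes_P\overline P,\,R\otimes\overline P)[x_s^{-1}].
\]
By \eqref{eq:poly} this is zero for $i>c+n-r$. For such $i$ every variable acts nilpotently on the finitely generated module $N^i\otimes_P\overline P$, which is thus finitely generated over $A^{\op}$. The graded Nakayama lemma completes the proof.
\end{proof}

The argument for the next lemma goes back to Resco's work on division algebras \cite{Re}.

\begin{lem}\label{lem:krull}
Let $A$ be a noetherian algebra, and let $N$ be an $A[y_1,\dots,y_n]$-module which is finitely generated over $A[y_1,\dots,y_r]$ and is not a torsion module over $\k[y_1,\dots,y_n]$. Then $\Kdim(A\otimes\k(t_1,\dots,t_n))\ge n-r$.
\end{lem}
\begin{proof}
Consider $N[t_{r+1},\dots,t_n]$ as an $A[t_1,\dots,t_n]$-module, with $t_j$ acting as $y_j$ for $j\le r$. It is finitely generated, and the endomorphisms $t_j-y_j$, $j>r$, form a regular sequence on it with quotient $N$. Inverting the nonzero elements of $\k[t_1,\dots,t_n]$, we get a finitely generated $A\otimes\k(t_1,\dots,t_n)$-module with a regular sequence of $n-r$ endomorphisms. The quotient by this sequence is nonzero, because $N$ is not torsion. The cokernel of an injective endomorphism of a nonzero noetherian module has strictly smaller Krull dimension \cite[Chapter 15]{GW2}, and the result follows.
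\end{proof}

\begin{prop}\label{prop:field}
Let $R$ be a dualizing complex over a noetherian algebra $A$, and let $K$ be an extension field of $\k$ such that $A\otimes K$ is noetherian and $\kappa=\Kdim(A^{\op}\otimes K)$ is finite. Then
\[
\id_{A\otimes K}(R\otimes K)\le\id_AR+\kappa+2.
\]
\end{prop}
\begin{proof}
Every finitely generated $A\otimes K$-module is defined over a finitely generated subextension of $K$, and $\Ext$ commutes with the resulting flat base change. So we may assume that $K$ is finitely generated. By \eqref{eq:frob} we may further assume that $K=\k(t_1,\dots,t_n)$, with $n\ge1$. Neither step increases $\kappa$. If $\k$ is finite, replace $\k$, $A$ and $R$ by $\k(t_1)$, $A\otimes\k(t_1)$ and $R\otimes\k(t_1)$. By \eqref{eq:poly}, this increases the injective dimension by at most $1$. It is thus enough to prove the bound $c+\kappa+1$, where $c=\id_AR$, when $\k$ is infinite.

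Suppose that $\Ext^i_{A\otimes K}(M_0,R\otimes K)\ne0$ for a finitely generated module $M_0$ and some $i>c$. By \eqref{eq:poly} we have $i\le c+n$, so $r=c+n+1-i$ lies between $1$ and $n$. Put $P=\k[x_0,\dots,x_n]$, and embed $K$ in the fraction field $L$ of $P$ by $t_j=x_j/x_0$. Clearing denominators in a presentation matrix of $M_0$, we find a finitely generated graded $A\otimes P$-module $M$ with $M\otimes_PL\cong M_0\otimes_KL$. In the notation of Lemma \ref{lem:normalize}, flat base change gives $N^i\otimes_PL\ne0$.

By that lemma, after a linear change of variables $N^i$ is finitely generated over $A^{\op}[x_0,\dots,x_r]$. Let $N$ be the degree zero part of $N^i[x_0^{-1}]$, and put $y_j=x_j/x_0$. Then $N$ is finitely generated over $A^{\op}[y_1,\dots,y_r]$. It is not torsion over $\k[y_1,\dots,y_n]$, since $N^i[x_0^{-1}]=N[x_0^{\pm1}]$. Lemma \ref{lem:krull} now gives $\kappa\ge n-r=i-c-1$.
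\end{proof}

\subsection{Dualizing complexes over the tensor product}

Combining the two propositions, we obtain the main result of this section.

\begin{thm}\label{thm:pi}
Let $A$ and $B$ be noetherian algebras with dualizing complexes $R_A$ and $R_B$, and assume that $B$ is a PI algebra. If $A\otimes B$ is noetherian, of finite left and right Krull dimension, then $R_A\otimes R_B$ is a dualizing complex over $A\otimes B$.
\end{thm}
\begin{proof}
Put $C=A\otimes B$ and $n=\id_AR_A+\Kdim C^{\op}+2$. By Proposition \ref{prop:field}, the complex $R_A\otimes K(\mathfrak p)$ has injective dimension at most $n$ for every prime $\mathfrak p$ of $B$. By Proposition \ref{prop:tofields}, $\id_C(R_A\otimes J)\le n$ for every injective $B$-module $J$. Since $R_B$ is quasi-isomorphic over $B$ to a bounded complex of injective modules, $\id_C(R_A\otimes R_B)$ is finite. The same argument applies to the opposite algebras, and Lemma \ref{lem:all} finishes the proof.
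\end{proof}

\begin{cor}
Let $A$ and $B$ be algebras with dualizing complexes which satisfy the hypotheses of Theorem \ref{thm:rigid} or of Theorem \ref{thm:pi}. If $X$ and $Y$ are bounded complexes of finite injective dimension over $A$ and $B$, then $X\otimes Y$ has finite injective dimension over $A\otimes B$. In particular, if $A$ and $B$ are Gorenstein, then so is $A\otimes B$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:all}.
\end{proof}

\section{Reduction to division algebras}

By Lemma \ref{lem:all}, the obstruction to our problem is measured by
\[
\delta(A,B)=\sup\{\id_{A\otimes B}(I\otimes J)\mid I\text{ and }J\text{ are injective modules}\}.
\]
Namely, if $A\otimes B$ is noetherian, then $R_A\otimes R_B$ is dualizing if and only if $\delta(A,B)$ and $\delta(A^{\op},B^{\op})$ are finite. In this section we estimate $\delta(A,B)$ with no assumption of rigidity or of polynomial identities. We refer to \cite{Ga} for quotient categories, and to \cite[Chapter 15]{GW2} for critical modules.

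Let $A$ be noetherian. Let $\mathcal C_n$ be the localizing subcategory of $A$-modules whose finitely generated submodules have Krull dimension at most $n$, so that $\mathcal C_{-1}=0$. Let $L_n$ be the localization functor associated to $\mathcal C_{n-1}$. A finitely generated $n$-critical module $S$ becomes simple in $(\opn{Mod}A)/\mathcal C_{n-1}$. Hence, putting $\wt S=L_nS$, the algebra $\Delta_S=\opn{End}_A(\wt S)^{\op}$ is a division algebra. If $A$ is commutative, the algebras $\Delta_S$ are the residue fields of $A$.

We will use Eklof's lemma \cite{Ek}: if $i\ge1$ and $M$ has a continuous well-ordered ascending filtration on whose factors $\Ext^i(-,N)$ vanishes, then $\Ext^i(M,N)=0$.

\begin{lem}\label{lem:devissage}
Let $A$ be noetherian with $\Kdim A$ finite, and let $\Lambda$ and $C$ be algebras. Let $F:\opn{Mod}A\otimes\Lambda\to\opn{Mod}C$ be an exact functor which commutes with direct limits, let $N$ be a $C$-module, and let $g\ge0$. Assume that $\Ext^i_C(F(\wt S\otimes_{\Delta_S}X),N)=0$ for all $i>g$, all critical $S$ and all $\Delta_S\otimes\Lambda$-modules $X$. Then $\Ext^i_C(F(M),N)=0$ for all $M$ and all $i>g+\Kdim A$.
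\end{lem}
\begin{proof}
We show by induction on $n$ that the vanishing holds for $i>g+n$ if the underlying $A$-module of $M$ lies in $\mathcal C_n$. The case $n=-1$ is trivial. Let $n\ge0$. By Eklof's lemma, it is enough to find in each nonzero such $M$ a nonzero submodule for which the vanishing holds. The largest $A$-submodule of $M$ which lies in $\mathcal C_{n-1}$ is stable under $\Lambda$, so by induction we may assume that it is zero.

Then $M$ contains an $n$-critical $A$-module $S$, and $M$ is a submodule of the $A\otimes\Lambda$-module $L_nM$, with quotient in $\mathcal C_{n-1}$. Put $X=\Hom_A(\wt S,L_nM)$. The evaluation map $\wt S\otimes_{\Delta_S}X\to L_nM$ is a monomorphism in the quotient category, because $S$ is simple there. Its source has no nonzero submodule in $\mathcal C_{n-1}$, so the map is injective. The intersection $M'$ of its image with $M$ contains $S$, and there is an exact sequence
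\[
0\to M'\to\wt S\otimes_{\Delta_S}X\to M''\to0
\]
with $M''$ in $\mathcal C_{n-1}$. The long exact sequence gives $\Ext^i_C(F(M'),N)=0$ for $i>g+n$.
\end{proof}

\begin{thm}\label{thm:division}
Let $A$ and $B$ be noetherian algebras with $\Kdim A$ and $\Kdim B$ finite. Let $\Delta$ run over the algebras $\Delta_S\otimes\Delta_T$, where $S$ and $T$ are critical modules over $A$ and $B$. Then
\[
\sup_{\Delta}\id_{\Delta}\Delta\ \le\ \delta(A,B)\ \le\ \Kdim A+\Kdim B+\sup_{\Delta}\opn{gl.dim}\Delta.
\]
\end{thm}
\begin{proof}
Put $C=A\otimes B$, and let $I,J$ be injective modules. For all modules $U$ over $A$ and $V$ over $B$,
\begin{equation}\label{eq:box}
\Ext^i_C(U\otimes V,I\otimes J)=0\qquad(i>0).
\end{equation}
Indeed, for cyclic modules this is Lemma \ref{lem:kunneth}, and the general case follows by applying Eklof's lemma to each factor. Given $S$ and $T$, put $W=\wt S\otimes\wt T$. This is a $C$-$\Delta$-bimodule which is free over $\Delta$.

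Assume that $g=\sup\opn{gl.dim}\Delta$ is finite. For every $\Delta$-module $X$, the module $W\otimes_{\Delta}X$ has a resolution of length at most $g$ by direct summands of direct sums of copies of $W$. By \eqref{eq:box}, $\Ext^i_C(W\otimes_{\Delta}X,I\otimes J)=0$ for $i>g$. Apply Lemma \ref{lem:devissage} to the algebra $B$, with $\Lambda=\Delta_S$ and $F=\wt S\otimes_{\Delta_S}-$. Then apply it to the algebra $A$, with $\Lambda=B$ and $F$ the identity. This gives the upper bound.

For the lower bound, let $I$ and $J$ be the injective hulls of $S$ and $T$. There are no nonzero $A$-linear maps $\wt S/S\to I\otimes J$, and no nonzero $B$-linear maps $\wt T/T\to I\otimes J$. Together with \eqref{eq:box}, this shows that the natural map
\[
\Hom_A(\wt S,I)\otimes\Hom_B(\wt T,J)\to\Hom_C(W,I\otimes J)
\]
is bijective, since both sides restrict isomorphically to $\Hom_C(S\otimes T,I\otimes J)$. In the quotient category $I$ is the injective hull of the simple object $S$, so $\Hom_A(\wt S,I)=\opn{End}_A(\wt S)$, and similarly for $T$. Hence $\RHom_C(W,I\otimes J)\cong\Delta$. By adjunction,
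\[
\Ext^i_{\Delta}(X,\Delta)\cong\Ext^i_C(W\otimes_{\Delta}X,I\otimes J)
\]
for every $\Delta$-module $X$, which gives the lower bound.
\end{proof}

\begin{rem}\label{rem:open}
We do not know whether a tensor product of two division algebras which is noetherian of finite Krull dimension is always Gorenstein. By Theorems \ref{thm:rigid} and \ref{thm:pi}, this is so if one of them is rigid and pseudo-coherent as in Section 1, or is finite over its center. The case of $D\otimes D^{\op}$ concerns the finiteness of the homological transcendence degree of \cite{YZ3}.
\end{rem}

\section{A noetherian tensor product with no dualizing complex}

In this section $\k$ is a field which is not algebraic over a finite field, so that $\k^{\times}$ contains a free abelian group of infinite rank. Let $\mathcal I$ be a disjoint union of blocks $\mathcal I_1,\mathcal I_2,\dots$, where $\mathcal I_n$ has $n$ elements, and order $\mathcal I$ totally. Choose $q_{ab}=q_{ba}^{-1}\in\k^{\times}$ for $a,b\in\mathcal I$ as follows: $q_{ab}=1$ if $a$ and $b$ lie in the same block, and the remaining $q_{ab}$ with $a<b$ are multiplicatively independent.

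For an extension field $K$ of $\k$, let $T=T_K$ be the $K$-algebra with invertible generators $x_a$, $a\in\mathcal I$, and relations $x_ax_b=q_{ab}x_bx_a$. Let $G$ be the free abelian group with basis $e_a$, $a\in\mathcal I$. The ordered monomials $x^g$, $g\in G$, form a basis of $T$. Conjugation by $x^g$ is an automorphism $\sigma_g$, given by $\sigma_g(x^h)=q(g,h)x^h$, where $q(g,h)=\prod_{a,b}q_{ab}^{g_ah_b}$. For a finite set $\mathcal J\subseteq\mathcal I$, the subalgebra $T[\mathcal J]$ generated by the $x_a^{\pm1}$, $a\in\mathcal J$, is a noetherian domain.

Fix $n$, and let $T_n=T[\mathcal I_1\cup\dots\cup\mathcal I_n]$. Write $G=G_n\oplus G'$, where $G_n$ is spanned by the first $n$ blocks and $G'$ by the others. Let $Q\subseteq\k^{\times}$ be the subgroup generated by $q(G_n,G_n)$. Our choice of parameters gives
\begin{equation}\label{eq:indep}
q(g,h)\notin Q\qquad\text{for all }0\ne g\in G'\text{ and }0\ne h\in G_n.
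\end{equation}
For a $T_n$-module $M$ we have $T\otimes_{T_n}M=\bigoplus_{g\in G'}x^g\otimes M$, and each summand is a $T_n$-submodule.

\begin{lem}\label{lem:twist}
Every nonzero finitely generated torsion $T_n$-module has a nonzero submodule $M$ with the following property: for $0\ne g\in G'$, no nonzero submodule of $M$ is isomorphic to a submodule of $x^g\otimes M$.
\end{lem}
\begin{proof}
For $\mathcal J\subseteq\mathcal I_1\cup\dots\cup\mathcal I_n$, the nonzero elements of $T[\mathcal J]$ form an Ore set in $T_n$, since this set is normalized by all monomials. In particular, the $T[\mathcal J]$-torsion of a $T_n$-module is a submodule. For a nonzero submodule $M$ of the given module, let $\mathcal H(M)$ be the collection of those $\mathcal J$ for which $M$ is not $T[\mathcal J]$-torsion. It contains the empty set, and does not contain $\mathcal I_1\cup\dots\cup\mathcal I_n$. Choose $M$ with $\mathcal H(M)$ minimal, and choose a maximal $\mathcal J\in\mathcal H(M)$. Then $M$ is $T[\mathcal J]$-torsion free. Let $E$ be the division ring of fractions of $T[\mathcal J]$, and put $V=E\otimes_{T[\mathcal J]}M$.

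Let $a$ be an index in the first $n$ blocks with $a\notin\mathcal J$. By the maximality of $\mathcal J$, each element of $V$ is killed by a nonzero element of the skew Laurent ring $E[x_a^{\pm1}]$. So the $E[x_a^{\pm1}]$-module generated by a finite dimensional $E$-subspace of $V$ is finite dimensional. Starting with the span of a finite generating set of $M$, and applying this to each such $a$ in turn, we see that $r=\dim_EV$ is finite. Shrink $M$ so that $r$ is minimal. Then every nonzero submodule of $M$ spans $V$.

Suppose that the property fails for some $g$. Then there is a $\sigma_g$-semilinear bijection between two nonzero submodules of $M$. It extends to a $\sigma_g$-semilinear bijection $y$ of $V$. Fix $a\notin\mathcal J$ as above, and put $\lambda=q(g,e_a)$, so that $y(x_av)=\lambda x_ay(v)$. Choose a basis $v_1,\dots,v_r$ of $V$, and define $X,Y\in\mrm{GL}_r(E)$ by $x_av_i=\sum_jX_{ij}v_j$ and $y(v_i)=\sum_jY_{ij}v_j$. Then
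\begin{equation}\label{eq:matrix}
\sigma_g(X)\,Y=\lambda\,\sigma_{e_a}(Y)\,X.
\end{equation}

Let $H\subseteq G_n$ be the subgroup spanned by $\mathcal J$, and let $\Gamma$ be the group of all $cx^h$ with $c\in K^{\times}$ and $h\in H$. Taking leading terms with respect to a lexicographic order on $H$ is multiplicative, so it extends to a homomorphism $E^{\times}\to\Gamma$. The group $\Gamma/Q$ is abelian. Composing with the Dieudonn\'e determinant $\mrm{GL}_r(E)\to E^{\times}/[E^{\times},E^{\times}]$, we obtain a homomorphism $\det:\mrm{GL}_r(E)\to\Gamma/Q$. It commutes with $\sigma_g$ and $\sigma_{e_a}$, and sends the scalar matrix $\lambda$ to $\lambda^r$. Write $\det X=cx^u$ and $\det Y=c'x^w$, with $u,w\in H$. Then \eqref{eq:matrix} gives
\[
q(g,u)\equiv\lambda^rq(e_a,w)\pmod Q.
\]
Hence $q(g,re_a-u)\in Q$. As $a\notin\mathcal J$ and $r\ge1$, we have $re_a-u\ne0$, contradicting \eqref{eq:indep}.
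\end{proof}

\begin{prop}\label{prop:noeth}
The algebra $T_K$ is noetherian for every extension field $K$ of $\k$.
\end{prop}
\begin{proof}
The opposite algebra has the same form, so we only consider left ideals. A nonzero left ideal contains a nonzero element $f$ of some $T_n$, and $T/Tf=T\otimes_{T_n}(T_n/T_nf)$. It is therefore enough to show that $T\otimes_{T_n}M$ is noetherian for every finitely generated torsion $T_n$-module $M$. By noetherian induction we may assume this for all proper quotients of $M$. Since $T\otimes_{T_n}-$ is exact, we may then replace $M$ by a nonzero submodule as in Lemma \ref{lem:twist}.

Let $N$ be a nonzero submodule of $T\otimes_{T_n}M$. Choose a finite set $F\subseteq G'$ of least size such that $N_F=N\cap\bigoplus_{g\in F}x^g\otimes M$ is nonzero. Multiplying by a monomial, we may assume that $0\in F$. By minimality, the projection $N_F\to x^g\otimes M$ is injective for each $g\in F$. Lemma \ref{lem:twist} thus forces $F=\{0\}$. So $N$ contains $T\otimes_{T_n}M'$ for a nonzero submodule $M'\subseteq M$. It follows that every proper quotient of $T\otimes_{T_n}M$ is noetherian, and hence so is the module itself.
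\end{proof}

We now arrive at the promised example. The algebra $T_{\k}$ is a noetherian domain, and we let $D$ be its division ring of fractions.

\begin{thm}\label{thm:example}
The algebra $D\otimes K$ is noetherian for every extension field $K$ of $\k$. If $K=\k(t_1,t_2,\dots)$ is a rational function field in infinitely many variables, then $D\otimes K$ has infinite injective dimension over itself, and has no dualizing complex.
\end{thm}
\begin{proof}
The algebra $C=D\otimes K$ is the Ore localization of $T_K=T_{\k}\otimes K$ at the nonzero elements of $T_{\k}$, so it is noetherian by Proposition \ref{prop:noeth}.

Let $K=\k(t_1,t_2,\dots)$. The variables $z_1,\dots,z_n$ of the $n$-th block generate a rational function field $L\subseteq D$. The commutative ring $L\otimes K$ is the localization of $K[z_1,\dots,z_n]$ at the nonzero polynomials with coefficients in $\k$, and none of these vanishes at $(t_1,\dots,t_n)$. So $z_1-t_1,\dots,z_n-t_n$ is a regular sequence in $L\otimes K$ which generates a proper ideal $\mathfrak a$. As $C$ is free over $L\otimes K$ on both sides, the Koszul complex gives
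\[
\Ext^n_C(C/C\mathfrak a,C)\cong C/\mathfrak aC\ne0.
\]
This holds for all $n$, so $\id_CC=\infty$.

Every finitely generated right $C$-module is obtained by flat base change from some $D\otimes\k(t_1,\dots,t_m)$. This ring is a localization of $D[t_1,\dots,t_m]$, and has global dimension at most $m$. Hence every such module has finite projective dimension. Suppose that $R$ is a dualizing complex over $C$. Then $R$ has finite projective dimension over $C^{\op}$, and for every finitely generated $C$-module $M$,
\[
\RHom_C(M,C)\cong\RHom_{C^{\op}}(R,\RHom_C(M,R)).
\]
The cohomology of the right hand side is bounded above independently of $M$, which contradicts $\id_CC=\infty$.
\end{proof}

\begin{rem}
The algebras $D$ and $K$ have global dimension zero, and each is a dualizing complex over itself. Noncommutative noetherian rings of infinite Krull dimension were constructed by Shamsuddin \cite{Sm} and by Goodearl and Warfield \cite{GW1}, and their injective dimension is discussed in \cite{YZ2}. The dimensions of quantum tori of finite rank were studied by McConnell and Pettit \cite{MP}. The point of Theorem \ref{thm:example} is that a noetherian ring of infinite dimension can arise from a division algebra merely by extending the base field.
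\end{rem}

\end{document}
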